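\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\title{Quantum $\mathsf{sl}(n)$ has no odd categorification for $n>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfr}{\mathfrak{r}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\okappa}{\overline{\kappa}}

\theoremstyle{definition}
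\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\begin{abstract}
We prove that, for $n>2$, the positive half of quantum $\mathsf{sl}(n)$ is not the Grothendieck ring of any Hom-finite Karoubian monoidal supercategory in which a generator has odd divided powers. More generally, if all rank two submatrices of a Cartan matrix have finite type, the parities that can occur are exactly those of the quiver Hecke superalgebras. The obstruction comes from the determinant of the super interchange law and is detected by the quantum Frobenius map. It also rules out odd categorifications of idempotented quantum $\mathsf{sl}(n)$, of $\mathsf{gl}(N)$ webs for $N\ge 3$, and of the Hecke algebra of $S_n$ for $n\ge 7$.
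\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Which quantum groups have odd categorifications? Let $\ff$ be Lusztig's integral form of the positive half of a quantum group with Cartan matrix $(a_{ij})_{i,j\in I}$, generated by the divided powers $\theta_i^{(n)}$. One asks for a graded monoidal supercategory whose split Grothendieck ring becomes $\ff$ when parity is forgotten. Write $\pi$ for the parity shift. An object $\mcE_i$ lifting $\theta_i$ is \emph{odd} if its powers decompose as
\begin{equation}\label{eq_odd}
\mcE_i^n\ \cong\ [n]^!_{i,\pi}\,\mcE_i^{(n)},\qquad
[n]^!_{i,t}:=\prod_{k=1}^n\bigl(q_i^{1-k}+t\,q_i^{3-k}+\dots+t^{k-1}q_i^{k-1}\bigr),
\end{equation}
and \emph{even} if the same holds with $1$ in place of $\pi$.

For $\mathsf{sl}_2$ both cases occur. The nilHecke algebras give an even generator, and the odd nilHecke algebras of Ellis, Khovanov and Lauda~\cite{EKL} give an odd one. Khovanov, Martinez and Zhou~\cite{KMZ} showed that in both cases a matrix subalgebra, which contains no dots, is already enough. In higher rank, Khovanov--Lauda--Rouquier (KLR) algebras~\cite{KL1,KL2,Ro} categorify every $\ff$ with even generators. The quiver Hecke superalgebras of Kang, Kashiwara and Tsuchioka~\cite{KKT} categorify $\ff$ with parities $p\colon I\to\{0,1\}$, see~\cite{HW,KKO1,KKO2}, but they are defined only when
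\begin{equation}\label{eq_KKT}
p(i)\,a_{ij}\ \text{ is even for all } i,j\in I.
\end{equation}
For $\mathsf{sl}_n$ with $n>2$ this condition forces $p=0$. Whether some other construction gives an odd categorification in that case is recorded as an open problem in~\cite[Section~1]{KMZ}.

The present paper answers this question in the negative. We work over an algebraically closed field of characteristic different from $2$, with Karoubian categories whose morphism spaces are finite-dimensional in each degree. Our main result, Theorem~\ref{thm_main}, is the following.

\vspace{0.07in}

\emph{Suppose that $a_{ij}a_{ji}\le 3$ for all $i\ne j$. Then $\ff$ is categorified by a monoidal supercategory with parities $p$ if and only if \eqref{eq_KKT} holds.}

\vspace{0.07in}

This covers all finite types, all simply-laced types, and all affine types with at least three vertices. Among simple Lie algebras, only $\mathsf{so}_{2n+1}$, $n\ge1$, admits an odd generator. We assume nothing about generating morphisms, graded dimensions of morphism spaces, the basis given by the indecomposable objects, or reduction modulo $2$. In particular, removing the dots as in~\cite{KMZ} does not help.

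Here is the idea of the proof. Each relation in the Grothendieck ring lifts to an isomorphism. Two such isomorphisms, placed side by side, commute only up to signs, and the determinant of their commutator can be read off from the Grothendieck ring. In Section~\ref{sec_det} we turn this into an obstruction, using an even categorification to cancel the unrelated signs that come from reordering direct sums. In Section~\ref{sec_rank_two} we evaluate the obstruction at a root of unity. For $\mathsf{sl}_3$ with two odd generators, the relation $(\theta_1+\theta_2)^3=0$ at a cube root of unity forces
\[
X_1X_2+X_2X_1\ \in\ 2\,U^+_{\Z}(\mathsf{sl}_3),
\]
where $X_1,X_2$ are the Chevalley generators of the Kostant form. This inclusion is false. The corresponding condition for $\mathsf{sl}_2$ is $X^2\in 2\,U^+_\Z(\mathsf{sl}_2)$, which holds.

Section~\ref{sec_classify} contains the classification. We also allow an arbitrary bicharacter in place of the sign rule, and show that the only scalars compatible with divided powers are $1$ and $-1$. Section~\ref{sec_other} treats idempotented quantum groups, webs and Hecke algebras.

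\vspace{0.07in}

Difficulties with specific constructions were known before. Schelstraete and Vaz~\cite{SV}, building on~\cite{Va}, construct odd $\mathsf{gl}_2$ foams. They note that an odd dot on a foam must square to zero, which blocks the direct extension to $\mathsf{gl}_N$. Khovanov, Putyra and Vaz~\cite{KPV} find that odd Soergel bimodules have a larger Grothendieck ring than the even ones and lack a direct sum decomposition on three strands.

Our method has precedents in the theory of fusion categories. For group rings, the pentagon equation in a supercategory is obstructed by the cup square of a $2$-cocycle. This is the equation of Gu and Wen~\cite{GW}; compare the obstruction $O_4$ of~\cite{ENO}. Proposition~\ref{prop_G} is an analogue for rings whose basis elements are not invertible. Determinants of coherence equations are used in the proof of Vafa's theorem~\cite{Et}, and the bimodule in Proposition~\ref{prop_G} is modelled on the theory of categorical rings~\cite{JP}.

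\vspace{0.07in}

Several questions remain open. We do not know whether \eqref{eq_KKT} is necessary for pairs with $a_{ij}a_{ji}\ge4$, or whether the Hecke algebra of $S_n$ has an odd categorification for $3\le n\le 6$. Our results concern split Grothendieck rings. They do not address abelian or triangulated categories in which relations hold only through nonsplit extensions. Nor do they exclude odd link homologies built from categories with larger Grothendieck rings.

\section{An obstruction from determinants}\label{sec_det}

\subsection{Monoidal supercategories and their Grothendieck rings}

Let $\kk$ be an algebraically closed field with $\operatorname{char}\kk\ne2$, and let $\mcA=\Z[q,q^{-1}]$. Fix an abelian group $\Gamma$, written multiplicatively, and a bicharacter $\mu\colon\Gamma\times\Gamma\to\kk^\times$. The main example is the \emph{super case}
\[
\Gamma=\{1,\pi\},\qquad \mu(\pi,\pi)=-1.
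\]
Tensor products with $\Gamma$ and $\kk^\times$ are taken over $\Z$ and written additively.

\begin{definition}\label{def_cat}
A \emph{$\mu$-monoidal category} is a small $\kk$-linear category $\mcC$ whose morphisms are graded by a \emph{degree} in $\Z$ and a \emph{parity} $|f|\in\Gamma$, together with a graded, associative and unital tensor product. Tensoring with an identity morphism on either side is a linear functor, and for homogeneous $f\colon X\to X'$ and $g\colon Y\to Y'$
\begin{equation}\label{eq_interchange}
(1_{X'}\otimes g)(f\otimes 1_Y)=\mu(|f|,|g|)\,(f\otimes 1_{Y'})(1_X\otimes g).
\end{equation}
We include the following conditions in the definition.
\begin{itemize}
\item The degree $0$ morphisms between two objects form a finite-dimensional space.
\item Finite direct sums exist, and idempotents of degree $0$ and trivial parity split.
\item For each object $X$ and $(d,t)\in\Z\times\Gamma$ there is an isomorphism of degree $d$ and parity $t$ from $X$ to an object $q^dtX$, called a \emph{shift} of $X$.
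\end{itemize}
In the super case we call $\mcC$ a \emph{monoidal supercategory}. If $\Gamma$ is trivial we call $\mcC$ \emph{even}.
\end{definition}

We take monoidal structures to be strict, which loses no generality~\cite{BE}. Let $K_0^\Gamma(\mcC)$ be the split Grothendieck ring, formed using isomorphisms of degree $0$ and trivial parity. It is an $\mcA[\Gamma]$-algebra. Let $\mfa\subset\Z[\Gamma]$ be the augmentation ideal and put
\[
K_0(\mcC):=K_0^\Gamma(\mcC)/\mfa K_0^\Gamma(\mcC).
\]
By the Krull--Schmidt theorem, $K_0(\mcC)$ is the free abelian group on the $\Gamma$-orbits of indecomposable objects. We say that $\mcC$ has \emph{type M} if no indecomposable object is isomorphic to a nontrivial shift of itself. Then $K_0^\Gamma(\mcC)$ is free over $\mcA[\Gamma]$. In the super case, type M will be automatic for the rings that we study.

\begin{lem}\label{lem_typeM}
Let $\mcC$ be a monoidal supercategory. If $K_0(\mcC)$ is torsion-free over $\mcA$ and $K_0(\mcC)/2$ has no nonzero nilpotent ideals, then $\mcC$ has type M.
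\end{lem}

\begin{proof}
Let $P$ be indecomposable with $P\cong q^dtP$. Then $(q^d-1)[P]=0$, so $d=0$. Suppose that $t=\pi$, so that $P$ has an odd automorphism $c$ of degree $0$. Since $c^2$ has a square root in $\kk[c^2]$, we can assume $c^2=1$. For any object $Y$, the involutions $c_1=c\otimes1\otimes1$ and $c_2=1\otimes1\otimes c$ of $P\otimes Y\otimes P$ anticommute. The even automorphism $c_1c_2$ squares to $-1$, and $c_1$ exchanges its two eigenspaces. Hence $[P][Y][P]\in2K_0(\mcC)$ for all $Y$. The nonzero class of $P$ then generates a square-zero ideal in $K_0(\mcC)/2$, a contradiction.
\end{proof}

The lemma and its proof apply equally to $2$-supercategories.

\subsection{Determinants of automorphisms}

For the rest of this section $\mcC$ has type M, and $A:=K_0(\mcC)$. Let $\mcC^\circ$ be the ordinary linear category with the objects of $\mcC$ and all morphisms of degree $0$, including those of mixed parity.

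Let $P$ be indecomposable in $\mcC$. The noninvertible homogeneous elements of $\End_{\mcC^\circ}(P)$ are nilpotent, and they span an ideal of codimension one because $\mcC$ has type M. A finite-dimensional algebra spanned by nilpotent elements is nilpotent, so $\End_{\mcC^\circ}(P)$ is local with residue field $\kk$. It follows that an isomorphism in $\mcC^\circ$ between two such objects has an invertible homogeneous component. Thus $\mcC^\circ$ is a Krull--Schmidt category with Grothendieck group $A$. In particular, objects with the same class in $A$ are isomorphic in $\mcC^\circ$.

An automorphism $\gamma$ of $X$ in $\mcC^\circ$ acts on the multiplicity spaces $V_P=\Hom_{\mcC^\circ}(P,X)/\mathrm{rad}$. Define
\[
\det\gamma:=\sum_P\,[P]\otimes\det(\gamma|V_P)\ \in\ A\otimes\kk^\times,
\]
the sum over isomorphism classes of indecomposables in $\mcC^\circ$. This function is invariant under conjugation and takes composites and direct sums to sums. If $X=\bigoplus_u X_u$ is the decomposition into generalized eigenspaces of $\gamma$, then $\det\gamma=\sum_u[X_u]\otimes u$. Linear functors preserve this decomposition. Therefore $\det$ commutes with degree shifts, and
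\begin{equation}\label{eq_det_bimod}
\det(1_Y\otimes\gamma\otimes1_Z)=[Y]\,(\det\gamma)\,[Z].
\end{equation}

Since $K_0^\Gamma(\mcC)$ is free over $\Z[\Gamma]$ and $\mfa/\mfa^2\cong\Gamma$, there is a bimodule map
\[
\kappa\colon\ \mfa K_0^\Gamma(\mcC)\lra \mfa K_0^\Gamma(\mcC)/\mfa^2K_0^\Gamma(\mcC)\cong A\otimes\Gamma,
\qquad (t-1)a\longmapsto a\otimes t.
\]
Define a pairing on $A\otimes\Gamma$, with values in $A\otimes\kk^\times$, by
\[
\langle a\otimes s,\,b\otimes t\rangle:=ab\otimes\mu(s,t).
\]

\begin{lem}\label{lem_comm}
Let $\phi\colon X\to X'$ and $\psi\colon Y\to Y'$ be isomorphisms in $\mcC^\circ$, and put
\[
c(\phi,\psi)=(1_X\otimes\psi)^{-1}(\phi\otimes1_{Y'})^{-1}(1_{X'}\otimes\psi)(\phi\otimes1_Y).
\]
Then, with classes taken in $K_0^\Gamma(\mcC)$,
\[
\det c(\phi,\psi)=\bigl\langle\kappa([X']-[X]),\ \kappa([Y']-[Y])\bigr\rangle.
\]
\end{lem}

\begin{proof}
By \eqref{eq_det_bimod}, replacing $\phi$ by $\phi\gamma$ changes the left side by $(\det\gamma)([Y]-[Y'])$. This is zero, since $[Y]=[Y']$ in $A$. The same holds for $\psi$, so we may choose both isomorphisms as we like.

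Write $X=\bigoplus_aP_a$ and $X'\cong\bigoplus_as_aP_a$ with $s_a\in\Gamma$, and let $\phi$ be the sum of the shift isomorphisms. Do the same for $Y=\bigoplus_bQ_b$ and $Y'\cong\bigoplus_bt_bQ_b$. By \eqref{eq_interchange}, $c(\phi,\psi)$ acts on $P_a\otimes Q_b$ by the scalar $\mu(s_a,t_b)$. Both sides of the formula now equal $\sum_{a,b}[P_a][Q_b]\otimes\mu(s_a,t_b)$.
\end{proof}

\subsection{Comparison with an even categorification}\label{subsec_compare}

Suppose that we are also given
\begin{itemize}
\item an even category $\mcC^+$ of type M, with $A^+:=K_0(\mcC^+)$;
\item a homomorphism of $\mcA$-algebras $\iota\colon A^+\to A$;
\item objects $\mcE^+_s$ of $\mcC^+$ and $\mcE_s$ of $\mcC$, for $s$ in a set $S$, such that the classes $[\mcE_s^+]$ generate $A^+$ and $\iota[\mcE^+_s]=[\mcE_s]$.
\end{itemize}
No functor between the two categories is assumed, and $\iota$ need not respect the bases of indecomposables.

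Let $F$ be the free $\mcA$-algebra on generators $x_s$, $s\in S$, and let $J$ be the kernel of the surjection $F\to A^+$, $x_s\mapsto[\mcE_s^+]$. The homomorphism $F\to K_0^\Gamma(\mcC)$, $x_s\mapsto[\mcE_s]$, takes $J$ into $\mfa K_0^\Gamma(\mcC)$. Composing with $\kappa$ gives a map of $F$-bimodules, also denoted
\[
\kappa\colon J\lra A\otimes\Gamma.
\]
On all bimodules, the left and right actions of $\mcA$ agree.

\begin{prop}\label{prop_G}
There exist an $F$-bimodule $G$, a surjective bimodule map $\delta\colon G\to J$ and a bimodule map $\Delta\colon\ker\delta\to A\otimes\kk^\times$ such that, for all $g,h\in G$,
\begin{equation}\label{eq_anomaly}
\Delta\bigl(\delta(g)\,h-g\,\delta(h)\bigr)=\langle\kappa\delta(g),\,\kappa\delta(h)\rangle.
\end{equation}
\end{prop}

\begin{proof}
{\it The bimodule.} A \emph{monomial} is an element $q^dx_{s_1}\cdots x_{s_k}$ of $F$. Monomials form a $\Z$-basis of $F$. Each determines an object $q^d\mcE_{s_1}\cdots\mcE_{s_k}$ of $\mcC$, and likewise an object of $\mcC^+$. A finite family $\mathbf a$ of monomials has a sum $\Sigma\mathbf a\in F$ and determines direct sums $\mcE(\mathbf a)$ and $\mcE^+(\mathbf a)$. We write morphisms between such sums as matrices of morphisms between the unshifted tensor products.

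An \emph{arrow} $\phi\colon\mathbf a\to\mathbf a'$ is a pair of degree $0$ isomorphisms
\[
\mcE(\mathbf a)\to\mcE(\mathbf a')\ \text{ in }\mcC^\circ,\qquad
\mcE^+(\mathbf a)\to\mcE^+(\mathbf a')\ \text{ in }\mcC^+.
\]
By the Krull--Schmidt property, an arrow exists if and only if $\Sigma\mathbf a'-\Sigma\mathbf a\in J$. Let $G$ be the free abelian group on all arrows, and set $\delta(\phi)=\Sigma\mathbf a'-\Sigma\mathbf a$. The generator $x_s$ acts on arrows, on either side, by tensoring matrix entries with an identity morphism, and $q$ acts by shifting the source and target. This makes $G$ an $F$-bimodule and $\delta$ a surjection of bimodules.

{\it The map $\Delta$.} Let $g=\sum_j\varepsilon_j\phi_j\in\ker\delta$, where $\varepsilon_j=\pm1$. The source and target of the arrow $\bigoplus_j\phi_j^{\varepsilon_j}$ consist of the same monomials with the same multiplicities. Identify them by a bijection of index sets. We obtain automorphisms $\gamma$ in $\mcC^\circ$ and $\gamma^+$ in $\mcC^+$, and set
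\[
\Delta(g):=\det\gamma-\iota(\det\gamma^+).
\]
Two bijections differ by transpositions of equal monomials. A transposition of two copies of an object $X$ has determinant $[X]\otimes(-1)$ in either category, so its two contributions cancel. Hence $\Delta(g)$ does not depend on the bijection.

Suppose that the arrows $\phi_1^{\varepsilon_1},\dots,\phi_k^{\varepsilon_k}$ form a closed chain, starting and ending at $\mathbf a$. With the cyclic identification, $\gamma$ is conjugate to the product of a cyclic permutation of $k$ copies of $\mcE(\mathbf a)$ and the composite of the chain acting on one copy. The same is true of $\gamma^+$, and the permutations again cancel. Thus
\begin{equation}\label{eq_chain}
\Delta(g)=\det(\text{composite in }\mcC^\circ)-\iota\det(\text{composite in }\mcC^+).
\end{equation}
In particular, a pair of terms $\phi-\phi$ contributes zero, and $\Delta(g)$ does not depend on the expression for $g$. The map $\Delta$ is additive, and it is a bimodule map by \eqref{eq_det_bimod}.

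{\it The identity.} Both sides of \eqref{eq_anomaly} are biadditive, so we can take $g$ and $h$ to be arrows $\phi\colon\mathbf a\to\mathbf a'$ and $\psi\colon\mathbf b\to\mathbf b'$. Then
\[
\delta(\phi)\,\psi-\phi\,\delta(\psi)
=\phi\cdot\Sigma\mathbf b+\Sigma\mathbf a'\cdot\psi-\phi\cdot\Sigma\mathbf b'-\Sigma\mathbf a\cdot\psi .
\]
Taking the direct sum within each of these four groups of arrows gives a closed chain
\[
\mathbf a\mathbf b\lra\mathbf a'\mathbf b\lra\mathbf a'\mathbf b'\lra\mathbf a\mathbf b'\lra\mathbf a\mathbf b .
\]
Its composite is $c(\phi,\psi)$ in $\mcC^\circ$ and the identity in $\mcC^+$. Now apply \eqref{eq_chain} and Lemma~\ref{lem_comm}.
\end{proof}

\subsection{The obstruction}

Let $R$ be a commutative $\mcA$-algebra, and use a subscript $R$ for extension of scalars. Since $A^+$ is free over $\mcA$, the inclusion $J\subset F$ splits over $\mcA$. Hence $J$ is projective and $\delta$ splits over $\mcA$ as well. Consequently $J_R=\ker(F_R\to A_R^+)$, and Proposition~\ref{prop_G} remains true over $R$.

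Choose elements $z_1,\dots,z_n\in F_R$. They define a homomorphism to $F_R$ from the free algebra $\sT=R\langle Z_1,\dots,Z_n\rangle$. Let $\mfm\subset\sT$ be the ideal generated by the $Z_a$, and let $\mfr\subset\mfm$ be the ideal of elements that vanish in $A_R^+$. Then $\mfr$ maps to $J_R$, so $\kappa$ is defined on $\mfr$.

\begin{thm}\label{thm_obstruction}
Let $r_j,s_j\in\mfr$ satisfy $\sum_jr_js_j\in\mfm\,\mfr\,\mfm$, and let $M=A_R\otimes\kk^\times$. Then
\[
\sum_j\langle\kappa(r_j),\kappa(s_j)\rangle\ \in\ \sum_a\,(z_aM+Mz_a).
\]
\end{thm}

\begin{proof}
Pull back $\delta\colon G_R\to J_R$ along $\mfr\to J_R$. We get an exact sequence of $\sT$-bimodules
\[
0\lra D\lra\widetilde G\lra\mfr\lra0,\qquad D=(\ker\delta)_R.
\]
If an element $\sum_aZ_ag_a$ of $\mfm\widetilde G$ maps to zero in $\mfr$, then so does each $g_a$, because $\sT$ is free. Hence $\mfm\widetilde G\cap D=\mfm D$, and similarly $\widetilde G\mfm\cap D=D\mfm$.

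Choose lifts $\tilde r_j,\tilde s_j\in\widetilde G$, and a lift $w\in\mfm\widetilde G\mfm$ of $\sum_j r_js_j$. Then
\[
\sum_jr_j\tilde s_j-w\in\mfm D,\qquad \sum_j\tilde r_js_j-w\in D\mfm.
\]
Subtract these elements, apply $\Delta$, and use \eqref{eq_anomaly}.
\end{proof}

\section{Rank two at a root of unity}\label{sec_rank_two}

For a symmetrizable Cartan matrix we write $(\alpha_i,\alpha_j)=d_ia_{ij}$ and $q_i=q^{d_i}$. The quantum integers $[n]_i$ and factorials $[n]^!_i=[n]^!_{i,1}$ are taken in the variable $q_i$. The algebra $\ff$ is free over $\mcA$ and is graded by weights in $\bigoplus_i\Z\alpha_i$, see~\cite{Lu2}.

In this section $I=\{1,2\}$ and
\[
a_{12}=-m,\qquad a_{21}=-1,\qquad d_2=md_1,\qquad m\in\{1,2,3\}.
\]
Call a prime $\ell$ \emph{admissible} if $\ell\nmid d_2$ and either $\ell\ge11$, or $\ell=3$ and $m=1$. The sum of all positive roots has coordinates $(2,2)$, $(4,3)$ or $(10,6)$. Thus every sum of distinct positive roots has both coordinates smaller than an admissible $\ell$.

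Fix an admissible $\ell$ and a primitive $\ell$-th root of unity $\zeta\in\mathbb C$. Let $R=\Z[\zeta]$, with $q$ acting by $\zeta$, and put $\nu=\ell\alpha_1+\ell\alpha_2$. Let $\mcO$ be the localization of $\mcA$ at all elements that become units in $R$. If $\ell\nmid n$, then $[n]_i$ specializes to a cyclotomic unit, so it is invertible in $\mcO$.

\subsection{The subalgebra generated by \texorpdfstring{$\theta_1$ and $\theta_2$}{the two generators}}

Let $\mcU\subset\ff_\mcO$ be the $\mcO$-subalgebra generated by $\theta_1,\theta_2$. For $\Lambda=\mcO$ or $R$, let $\mfm_\Lambda$ be the augmentation ideal of $\Lambda\langle x_1,x_2\rangle$, and let $\mfs_\Lambda$ be the kernel of
\[
\Lambda\langle x_1,x_2\rangle\lra\mcU_\Lambda:=\mcU\otimes_\mcO\Lambda,\qquad x_i\longmapsto\theta_i.
\]
We omit the subscript when $\Lambda$ is clear.

\begin{lem}\label{lem_tor}
For $\Lambda=\mcO$ or $R$, the following equalities hold in weight $\nu$:
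\[
\mfs=\mfm\mfs+\mfs\mfm,\qquad \mfm\mfs\cap\mfs\mfm=\mfs^2+\mfm\mfs\mfm.
\]
\end{lem}

\begin{proof}
We use the standard filtration argument of~\cite{DK,GK}. Choose a convex order on the positive roots, with root vectors $\theta_\beta\in\ff$. The ordered monomials in their divided powers form an $\mcA$-basis of $\ff$. For $\beta<\beta'$, the product $\theta_{\beta'}\theta_\beta$ is a power of $q$ times $\theta_\beta\theta_{\beta'}$, plus a combination of basis monomials involving only roots strictly between $\beta$ and $\beta'$, see~\cite[Section~5]{Lu1} and~\cite{LS}.

The weights $\beta$ and $\beta+\beta'$ have coordinates smaller than $\ell$, so all quantum factorials that occur in these weights are invertible in $\mcO$. Hence the $\theta_\beta$ lie in $\mcU$, and the ordered monomials in their ordinary powers form an $\mcO$-basis of $\mcU$. Filter $\mcU_\Lambda$ by the lexicographic order on exponents. The associated graded algebra is a skew polynomial ring on the $\theta_\beta$. Its Koszul resolution has generators only in weights that are sums of distinct positive roots, and $\nu$ is not such a weight. The induced filtration of the bar complex is finite in each weight. Therefore $\Tor_*^{\mcU_\Lambda}(\Lambda,\Lambda)$ vanishes in weight $\nu$.

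Since $\mcU_\Lambda$ is free over $\Lambda$, the ideal $\mfs$ is a projective left module over $\Lambda\langle x_1,x_2\rangle$. So $\Lambda$ has Gruenberg's projective resolution~\cite{Gr}
\[
\cdots\lra\mfs^2/\mfs^3\lra\mfs\mfm/\mfs^2\mfm\lra\mfs/\mfs^2\lra\mfm/\mfs\mfm\lra\mcU_\Lambda.
\]
It gives $\Tor_2=\mfs/(\mfm\mfs+\mfs\mfm)$ and $\Tor_3=(\mfm\mfs\cap\mfs\mfm)/(\mfs^2+\mfm\mfs\mfm)$.
\end{proof}

For elements $a,b$ of weights $\beta,\beta'$, put $[a,b]_q=ab-q^{(\beta,\beta')}ba$. This bracket is a twisted derivation in each argument.

\begin{lem}\label{lem_bracket}
The elements $[\theta_1^{(\ell)},\theta_2]_q$ and $[\theta_1,\theta_2^{(\ell)}]_q$ lie in $\mcU$. Consequently, $\theta_1^\ell$ and $\theta_2^\ell$ are central in $\mcU_R$.
\end{lem}

\begin{proof}
Let $i\ne j$. Since $\ell>-a_{ij}$, the higher Serre relations~\cite[Proposition~7.1.5]{Lu2} give, for either sign,
\[
\sum_{r+s=\ell}(-1)^rq_i^{\pm r(\ell-1+a_{ij})}\,\theta_i^{(r)}\theta_j\theta_i^{(s)}=0.
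\]
The terms with $0<r<\ell$ lie in $\mcU$. Also, $[\ell]_i\theta_i^{(\ell)}\in\mcU$, and $[\ell]_i$ divides $q_i^{\ell(\ell-1)}-1$ because $\ell$ is odd. Hence
\[
\theta_j\theta_i^{(\ell)}-q^{\pm\ell(\alpha_i,\alpha_j)}\theta_i^{(\ell)}\theta_j\in\mcU,
\]
which proves the first claim. For the second, multiply by $[\ell]_i^!$ and set $q=\zeta$.
\end{proof}

Now work over $R$, and let $\mfr$ be the kernel of $R\langle x_1,x_2\rangle\to\ff_R$. It contains $\mfs$, $x_1^\ell$ and $x_2^\ell$.

\begin{prop}\label{prop_cycle}
We have $x_1^\ell x_2^\ell+x_2^\ell x_1^\ell\in\mfs^2+\mfm\,\mfr\,\mfm$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem_bracket}, the elements $c_1=x_1^\ell x_2-x_2x_1^\ell$ and $c_2=x_1x_2^\ell-x_2^\ell x_1$ lie in $\mfs$. Expanding the commutator of $x_1^\ell$ and $x_2^\ell$ in two ways gives
\[
\sum_{a=0}^{\ell-1}x_2^a\,c_1\,x_2^{\ell-1-a}=\sum_{a=0}^{\ell-1}x_1^a\,c_2\,x_1^{\ell-1-a}.
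\]
Hence $u=c_1x_2^{\ell-1}-c_2x_1^{\ell-1}$ lies in $\mfm\mfs\cap\mfs\mfm$. By Lemma~\ref{lem_tor}, it lies in $\mfs^2+\mfm\mfs\mfm$. Finally,
\[
u=x_1^\ell x_2^\ell+x_2^\ell x_1^\ell-x_2\,x_1^\ell\,x_2^{\ell-1}-x_1\,x_2^\ell\,x_1^{\ell-1},
\]
and the last two terms lie in $\mfm\,\mfr\,\mfm$.
\end{proof}

\begin{example}
For $\mathsf{sl}_3$ and $\ell=3$ there is a direct proof. Here $[2]=-1$ in $R$. If $z=ax_1+bx_2$ with central variables $a,b$, then
\[
z^3=a^3x_1^3+a^2b\,S_1+ab^2S_2+b^3x_2^3,
\]
where $S_1,S_2\in\mfs$ are the two Serre relations. The coefficient of $a^3b^3$ in the identity $z^3\cdot z^3=z\cdot z^4\cdot z$ gives
\[
x_1^3x_2^3+x_2^3x_1^3+S_1S_2+S_2S_1\in\mfm\,\mfr\,\mfm.
\]
\end{example}

\subsection{Evaluating the obstruction}

We call a $\mu$-monoidal category \emph{weighted} if it is a direct sum of full subcategories $\mcC_\beta$, over $\beta\in\bigoplus_i\Z\alpha_i$, with $\mcC_\beta\otimes\mcC_{\beta'}\subset\mcC_{\beta+\beta'}$. Its Grothendieck ring is then graded by weights.

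\begin{prop}\label{prop_rank_two}
Let $\mcC$ be a weighted $\mu$-monoidal category of type M, with $A=K_0(\mcC)$. Suppose that we have the following data.
\begin{enumerate}
\item A weight-preserving $\mcA$-algebra homomorphism $\iota\colon\ff\to A$, objects $\mcE_i^{(n)}$ with classes $\iota(\theta_i^{(n)})$, and elements $t_1,t_2\in\Gamma$, such that $\mcE_i=\mcE_i^{(1)}$ satisfies
\begin{equation}\label{eq_divided}
\mcE_i^n\cong[n]^!_{i,t_i}\,\mcE_i^{(n)}\qquad\text{for all } n\ge1.
\end{equation}
\item An $R$-algebra homomorphism $\chi\colon A_R\to B$ that vanishes in all weights outside $\ell\Z\alpha_1+\ell\Z\alpha_2$. Put $X_i=\chi[\mcE_i^{(\ell)}]$.
\item An $R$-linear map $B\to R$ taking $X_1X_2$ to $1$ and $X_2X_1$ to $0$.
\end{enumerate}
Then
\[
\mu(t_1,t_2)^{\ell^2}=1\qquad\text{and}\qquad(t_2t_1^{-m})^\ell=1.
\]
\end{prop}

\begin{proof}
Let $\mcC^+$ be the category of finitely generated graded projective modules over the KLR algebras. Its Grothendieck ring is $\ff$, and each $\theta_i^{(n)}$ is the class of an object~\cite{KL1,KL2}. We are therefore in the setting of Section~\ref{subsec_compare}, with one generator of $F$ for each $\theta_i^{(n)}$. Denote the generators for $n=1$ and $n=\ell$ by $x_i$ and $y_i$.

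Let $\okappa\colon J_R\to B\otimes\Gamma$ be the composite of $\kappa$ and $\chi$. We also apply it to elements of $J_\mcO$, by specializing $q$ to $\zeta$. It is a bimodule map, the $x_i$ act by zero on its target, and it vanishes in weights outside $\ell\Z\alpha_1+\ell\Z\alpha_2$.

Put $g_i=[\ell]^!_i$ and $r_i=x_i^\ell-g_iy_i\in J$. By \eqref{eq_divided}, the image of $r_i$ in $K_0^\Gamma(\mcC)$ is $([\ell]^!_{i,t_i}-[\ell]^!_{i,1})[\mcE_i^{(\ell)}]$. Therefore
\begin{equation}\label{eq_kappa_r}
\okappa(r_i)=w_iX_i\otimes t_i,\qquad w_i:=\frac{\partial}{\partial t}[\ell]^!_{i,t}\Big|_{t=1,\ q=\zeta}.
\end{equation}
Let $\xi=\zeta^{2d_i}$. Up to a unit of $R$, the number $w_i$ equals $\sum_{j=0}^{\ell-1}j\xi^j=\ell/(\xi-1)$. In particular, $w_i$ divides $\ell$.

{\it The first equality.} Over $R$ we have $r_i=x_i^\ell$. The ideal $\mfs$ vanishes in the weights $n\alpha_i$. So an element of $\mfs^2$ of weight $\nu$ is a sum of products whose factors have both coordinates strictly between $0$ and $\ell$, and $\okappa$ kills these factors. Apply Theorem~\ref{thm_obstruction} with $z_i=x_i$ to the relation in Proposition~\ref{prop_cycle}, and then apply $\chi$. We get
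\[
w_1w_2\bigl(X_1X_2\otimes\mu(t_1,t_2)+X_2X_1\otimes\mu(t_2,t_1)\bigr)=0\quad\text{in }B\otimes\kk^\times.
\]
By (3), $\ell^2\otimes\mu(t_1,t_2)=0$ in $R\otimes\kk^\times$. Since $1$ belongs to a $\Z$-basis of $R$, the first equality follows.

{\it The second equality.} We work over $\mcO$. For every $n$,
\[
\frac{[n]_2}{[n]_1}=\frac{[nm]_1}{[n]_1}\cdot\frac1{[m]_1}\in\mcO,
\]
so $c:=g_2/g_1$ lies in $\mcO$. Consider the element
\[
r:=[y_1,r_2]_q-c\,[r_1,y_2]_q=[y_1,x_2^\ell]_q-c\,[x_1^\ell,y_2]_q
\]
of $J_\mcO$. The right side is a combination of the elements $x_2^a[y_1,x_2]_qx_2^b$ and $x_1^a[x_1,y_2]_qx_1^b$ with $a+b=\ell-1$. By Lemma~\ref{lem_bracket}, the inner brackets lie in $\mcO\langle x_1,x_2\rangle+J_\mcO$. Hence $r$ is congruent modulo $\mfm J_\mcO+J_\mcO\mfm$ to an element of $\mcO\langle x_1,x_2\rangle\cap J_\mcO=\mfs$ of weight $\nu$. Lemma~\ref{lem_tor} now gives $r\in\mfm J_\mcO+J_\mcO\mfm$, so $\okappa(r)=0$. By \eqref{eq_kappa_r}, this says that
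\[
w_2(X_1X_2-X_2X_1)\otimes t_2=c(\zeta)\,w_1(X_1X_2-X_2X_1)\otimes t_1.
\]
Up to a power of $q$, the factorial $[\ell]^!_{i,t}$ is a polynomial in $tq^{2d_i}$, and it vanishes at $t=1$, $q=\zeta$. Thus $q\,dg_i/dq$ takes the value $2d_iw_i$ at $\zeta$. Differentiating $g_2=cg_1$ gives $c(\zeta)w_1=mw_2$. By (3), we conclude that $w_2\otimes t_2t_1^{-m}=0$ in $R\otimes\Gamma$. Since $w_2$ divides $\ell$, the second equality follows.
\end{proof}

\section{A classification of the possible parities}\label{sec_classify}

We return to an arbitrary symmetrizable Cartan matrix.

\begin{definition}\label{def_categorification}
A \emph{categorification of $\ff$ with parities $t_i\in\Gamma$} is a weighted $\mu$-monoidal category $\mcC$, together with a weight-preserving $\mcA$-algebra isomorphism $K_0(\mcC)\cong\ff$ and objects $\mcE_i^{(n)}$ of class $\theta_i^{(n)}$ satisfying \eqref{eq_divided}. In the super case we write $t_i=\pi^{p(i)}$ and call $\mcC$ a \emph{supercategorification with parities $p$}.
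\end{definition}

Condition \eqref{eq_divided} with $t_i=\pi$ holds whenever the odd nilHecke algebra, with its usual degrees and parities, acts on $\mcE_i^n$. An action of its matrix subalgebra from~\cite[Section~4]{KMZ} is enough.

\subsection{Arbitrary interchange laws}

We recall Lusztig's quantum Frobenius map~\cite[Theorem~35.1.7]{Lu2}. Take a rank two matrix as in Section~\ref{sec_rank_two} and an admissible $\ell$, or a rank one matrix and an odd prime $\ell\nmid d_i$. Let $U_\Z^+$ be the Kostant form of the corresponding nilpotent Lie algebra, with generators $X_i^{(n)}$. Then there is an $R$-algebra homomorphism
\[
\mathrm{Fr}\colon\ff_R\lra U_\Z^+\otimes R,\qquad
\theta_i^{(n)}\longmapsto\begin{cases}X_i^{(n/\ell)}&\text{if }\ell\mid n,\\0&\text{otherwise.}\end{cases}
\]

\begin{thm}\label{thm_general}
Let $\mcC$ be a categorification of $\ff$ of type M, with parities $t_i$. Then $\mu(t_i,t_i)=\pm1$ for every $i$. If $i\ne j$ and $a_{ij}a_{ji}\le3$, then
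\[
t_i^{a_{ij}}=t_j^{a_{ji}}\qquad\text{and}\qquad\mu(t_i,t_i)^{a_{ij}}=1.
\]
\end{thm}

\begin{proof}
The weights supported on a subset of $I$ give a categorification of the corresponding subalgebra of $\ff$. So we can assume that the rank is one or two.

In rank one, let $\ell\nmid d_i$ be an odd prime. Compare $\mcC$ with the nilHecke category, as in the proof of Proposition~\ref{prop_rank_two}; formula \eqref{eq_kappa_r} holds unchanged. Since $x_i^\ell\cdot x_i^\ell\in\mfm\,\mfr\,\mfm$, Theorem~\ref{thm_obstruction} followed by $\mathrm{Fr}$ gives
\[
0=w_i^2X_i^2\otimes\mu(t_i,t_i)=2w_i^2X_i^{(2)}\otimes\mu(t_i,t_i).
\]
Hence $\mu(t_i,t_i)^{2\ell^2}=1$. Using two different primes, we get $\mu(t_i,t_i)^2=1$.

In rank two there is nothing more to prove if $a_{ij}=0$. Otherwise, number the vertices as in Section~\ref{sec_rank_two}. The elements $X_1X_2$ and $X_2X_1$ form a basis of their weight space in $U_\Z^+$, so Proposition~\ref{prop_rank_two} applies with $\chi=\mathrm{Fr}$. Using two different admissible primes, we get $t_2=t_1^m$ and $\mu(t_1,t_2)=1$. Thus $\mu(t_1,t_1)^m=1$ and $\mu(t_2,t_2)=\mu(t_1,t_2)^m=1$.
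\end{proof}

In particular, for $\mathsf{sl}_2$ the even and odd nilHecke categories realize the only two possible values of $\mu(t_i,t_i)$. For $\mathsf{sl}_n$ with $n>2$, only the value $1$ is possible, whatever the group $\Gamma$.

\subsection{Supercategorifications}

\begin{thm}[Classification of parities]\label{thm_main}
If $\ff$ has a supercategorification with parities $p$, then $p(i)a_{ij}$ is even whenever $a_{ij}a_{ji}\le3$. If $a_{ij}a_{ji}\le3$ for all $i\ne j$, then a supercategorification with parities $p$ exists if and only if \eqref{eq_KKT} holds.
\end{thm}

\begin{proof}
For the first claim, we can assume that the Cartan matrix is as in Section~\ref{sec_rank_two}. The ring $\ff/2$ embeds in $\ff\otimes_\mcA\F_2(q)$. All quantum integers are invertible in $\F_2(q)$, so the latter algebra has a filtration whose associated graded algebra is a skew polynomial ring, as in the proof of Lemma~\ref{lem_tor}. Hence $\ff/2$ is a domain, and the category has type M by Lemma~\ref{lem_typeM}. Theorem~\ref{thm_general} gives $(-1)^{p(i)a_{ij}}=1$.

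Existence is due to Kang, Kashiwara and Oh. If \eqref{eq_KKT} holds, take the finitely generated graded projective supermodules over the quiver Hecke superalgebras of~\cite{KKT}. By~\cite{KKO1,KKO2}, the Grothendieck ring of this category modulo $\pi-1$ is $\ff$. In weight $n\alpha_i$ the superalgebra is the nilHecke algebra if $p(i)=0$, and the odd nilHecke algebra if $p(i)=1$. This gives \eqref{eq_divided}.
\end{proof}

\begin{cor}\label{cor_simple}
Let $\mathfrak g$ be a finite-dimensional simple Lie algebra. The positive half of $U_q(\mathfrak g)$ has a supercategorification with $p\ne0$ if and only if $\mathfrak g\cong\mathsf{so}_{2n+1}$ for some $n\ge1$. In that case the short simple root is the only odd one. In particular, the positive half of quantum $\mathsf{sl}_n$ has no odd categorification for $n>2$.
\end{cor}

\begin{proof}
An indecomposable Cartan matrix of finite type has a row of even entries only in type $B_n$, at the short simple root. Here $B_1=A_1$ and $B_2=C_2$.
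\end{proof}

\begin{remark}
The sign in the interchange law is essential. Orient a simply-laced Dynkin diagram. In the KLR algebra, give parity $\pi$ to dots, to crossings of equally colored strands, and to crossings $\mcE_i\mcE_j\to\mcE_j\mcE_i$ with $i\to j$. The relations are homogeneous, and we obtain a categorification with all $t_i=\pi$ and with trivial $\mu$. So the $\mcA[\pi]$-algebra that an odd categorification should lift does exist, and it has a basis with nonnegative structure constants.
\end{remark}

\begin{remark}
The nonexistence results hold over any field of characteristic different from $2$, provided the indecomposable objects stay indecomposable over the algebraic closure. Indeed, extending scalars then leaves the Grothendieck ring unchanged.
\end{remark}

\section{Idempotented forms, webs and Hecke algebras}\label{sec_other}

\subsection{Idempotented quantum groups and webs}

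We impose the three conditions listed in Definition~\ref{def_cat} on the morphism categories of a $2$-supercategory. For a finite set $\Omega$ of objects, the direct sum of all morphism categories between them is a monoidal supercategory $\mcC_\Omega$.

\begin{thm}\label{thm_Udot}
Let $\dot U$ be Lusztig's idempotented $\mcA$-form for a finite-dimensional simple Lie algebra. Suppose that a $2$-supercategory, with the weights as objects, has $K_0\cong\dot U$. Suppose also that the elements $E_i^{(n)}1_\lambda$ lift to $1$-morphisms satisfying \eqref{eq_divided} with $t_i=\pi^{p(i)}$. Then \eqref{eq_KKT} holds.
\end{thm}

\begin{proof}
The algebra $\dot U\otimes_\mcA\F_2(q)$ acts faithfully on the sum of its finite-dimensional modules~\cite[Theorem~25.2.1]{Lu2}. These modules are semisimple, since $q$ is not a root of unity~\cite[Section~6.26]{Ja}. So $\dot U/2$ has no nonzero nilpotent ideals, and the $2$-supercategory has type M.

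Pick two adjacent vertices, numbered as in Section~\ref{sec_rank_two}, and an admissible $\ell\ge11$. Let
\[
\Omega=\{a\alpha_1+b\alpha_2:\ 0\le a,b\le\ell\}.
\]
Weight $\mcC_\Omega$ by the difference of target and source. Define $\iota(\theta_i^{(n)})$ to be the sum of the $E_i^{(n)}1_\lambda$ with source and target in $\Omega$. An increasing path of weights with both ends in $\Omega$ stays in $\Omega$, so $\iota$ is a homomorphism.

For $\chi$, restrict the quantum Frobenius map from $\dot U_R$ to the idempotented Kostant form~\cite[Theorem~35.1.9]{Lu2}. It kills $1_\lambda$ unless $\ell$ divides the pairing of $\lambda$ with every simple coroot. Since $\ell\nmid4-m$, only the four corners of $\Omega$ survive. The elements $X_1X_21_0$ and $X_2X_11_0$ belong to a basis of the target. Proposition~\ref{prop_rank_two} gives $p(1)p(2)\equiv0$ and $p(2)\equiv mp(1)$ modulo $2$. Hence $p(2)$ and $mp(1)$ are both even.
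\end{proof}

The obstruction is already present in a small quotient of $\dot U(\mathsf{gl}_3)$. Let
\[
S_q(3,3)=\End_H\Bigl(\bigoplus_\lambda M^\lambda\Bigr)
\]
be the $q$-Schur algebra over $\mcA$. Here $H$ is the Hecke algebra of $S_3$, the weight $\lambda$ runs over triples of nonnegative integers with sum $3$, and $M^\lambda$ is the permutation module.

\begin{thm}\label{thm_schur}
Suppose that a $2$-supercategory, with these triples as objects, has $K_0\cong S_q(3,3)$, and that the elements $E_i^{(n)}1_\lambda$ lift to $1$-morphisms satisfying \eqref{eq_divided} with $t_i=\pi^{p(i)}$. Then $p=0$.
\end{thm}

\begin{proof}
The Schur algebra is semisimple over $\F_2(q)$, so Lemma~\ref{lem_typeM} applies. Take $\ell=3$. Call the weights $(3,0,0)$, $(0,3,0)$ and $(0,0,3)$ \emph{extremal}. For these weights $M^\lambda$ is the trivial module, so a map between two of them is a scalar. If such a map factors through a nonextremal $M^\lambda$, the scalar is divisible by the quantum multinomial coefficient of $\lambda$, and hence by $[3]$.

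Keeping only the matrix entries between extremal weights therefore defines a homomorphism $\chi\colon S_q(3,3)_R\to\Mat_3(R)$. Up to units, $X_1$ and $X_2$ are the matrix units $e_{12}$ and $e_{23}$. Proposition~\ref{prop_rank_two} gives $p(1)=p(2)$ and $p(1)p(2)=0$.
\end{proof}

For $N\ge3$, the $\mathsf{gl}_N$ webs between the objects $\Lambda^a\otimes\Lambda^b\otimes\Lambda^c$ with $a+b+c=3$ form the algebra $S_q(3,3)$, and the $E_i^{(n)}$ are rungs of ladders~\cite{CKM}. We obtain the following consequence.

\begin{cor}
For $N\ge3$, the category of $\mathsf{gl}_N$ webs is not categorified by any $2$-supercategory in which the rungs lift to $1$-morphisms satisfying \eqref{eq_odd}.
\end{cor}

Thus the odd $\mathsf{gl}_2$ foams of~\cite{SV} have no counterpart of this kind in higher rank.

\subsection{Hecke algebras}

Let $H_n(Q)$ be the Hecke algebra of $S_n$, with quadratic relation $(T_i-Q)(T_i+1)=0$. Soergel bimodules form an even category with Grothendieck ring $H_n(q^2)$, in which each $1+T_i$ is the class of an object $B_i$, see~\cite{So}. An odd version would have $B_i^2\cong(1+\pi q^2)B_i$.

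\begin{thm}\label{thm_hecke}
For $n\ge7$, there is no monoidal supercategory $\mcC$ with $K_0^\Gamma(\mcC)\cong H_n(\pi q^2)$, as $\mcA[\Gamma]$-algebras, in which the elements $1+T_i$ are classes of objects.
\end{thm}

The proof uses the Koszul complex inside $H_7(Q)$, compare~\cite{Gu}. Put $\{k\}=1+Q+\dots+Q^{k-1}$, and work over a ring in which $Q$ and $\{1\},\dots,\{6\}$ are invertible. For $1\le k\le5$, let $\sigma_k$ be the symmetrizing idempotent on strands $1,\dots,k$, and let $\tau_k$ be the antisymmetrizing idempotent on strands $k+1,\dots,7$. Set $e_k=\sigma_k\tau_k$, and for $1\le k\le4$ put
\[
u_k=e_{k+1}e_k=\sigma_{k+1}\tau_k,\qquad v_k=\{k+1\}\{7-k\}\,e_ke_{k+1}.
\]

\begin{lem}\label{lem_koszul}
For $2\le k\le4$,
\[
u_ku_{k-1}=0,\qquad v_{k-1}v_k=0,\qquad v_ku_k+u_{k-1}v_{k-1}=\{7\}\,e_k.
\]
Over $\Q(\zeta)$, with $\zeta$ a primitive seventh root of unity and $Q=\zeta^2$, the idempotent $e_3$ is not in the ideal generated by $e_2$ and $e_4$.
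\end{lem}

\begin{proof}
The first two relations hold because a symmetrizer and an antisymmetrizer that share two strands have product zero. Expanding $\sigma_{k+1}$ and $\tau_{k-1}$ over coset representatives gives
\begin{align*}
\{k+1\}\,e_ke_{k+1}e_k&=e_k+\{k\}\,e_kT_ke_k,\\
\{8-k\}\,e_ke_{k-1}e_k&=Q^{7-k}e_k-\{7-k\}\,e_kT_ke_k.
\end{align*}
The third relation follows, since $\{7-k\}+Q^{7-k}\{k\}=\{7\}$.

Write $H=H_7(Q)$. For generic $Q$, Pieri's rule shows that $He_k$ is the sum of the two irreducible modules for the hooks $(k,1^{7-k})$ and $(k+1,1^{6-k})$. So $e_{k+1}He_k$ and $e_kHe_{k+1}$ are one-dimensional. They are direct summands of $H$ over the local ring of $\Q[Q]$ at $\{7\}$, so they remain one-dimensional at $Q=\zeta^2$. They are spanned by $u_k$ and $v_k$, because both elements have a nonzero coefficient of $1$ in the standard basis.

Let $\mathfrak j$ be the ideal generated by $e_2,e_4$. It follows that $e_3\,\mathfrak j\,e_3$ is spanned by $v_3u_3=-u_2v_2$. The square of this element is $-v_3u_3u_2v_2=0$. Hence $e_3\,\mathfrak j\,e_3$ does not contain the nonzero idempotent $e_3$.
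\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_hecke}]
Suppose that $\mcC$ exists. It has type M, since $H_n(q^2)$ is semisimple over $\F_2(q)$. Use Section~\ref{subsec_compare}, with $\mcC^+$ the category of Soergel bimodules for $S_7$ and with generators $1+T_1,\dots,1+T_6$. Let $R=\Z[\zeta]$, with $\zeta$ as in Lemma~\ref{lem_koszul}, so that $A_R^+=H_7(\zeta^2)$. Let $B$ be the quotient of $A_R^+/(e_2,e_4)$ by its $\Z$-torsion. All $u_k$ and $v_k$ vanish in $B$, while $e_3$ does not.

Take the $z_a$ to be lifts of $u_1,\dots,u_4,v_1,\dots,v_4$ to $F_R$, and denote the free generators of $\sT$ by $U_k,V_k$. By Lemma~\ref{lem_koszul}, the ideal $\mfr$ contains $U_kU_{k-1}$, $V_{k-1}V_k$ and $r_k=V_kU_k+U_{k-1}V_{k-1}$. In $\sT$ we have
\begin{multline}\label{eq_hecke_cycle}
r_3^2+(V_3V_4)(U_4U_3)+(U_2U_1)(V_1V_2)\\
=V_3\,r_4\,U_3+U_2\,r_2\,V_2+V_3(U_3U_2)V_2+U_2(V_2V_3)U_3\ \in\ \mfm\,\mfr\,\mfm.
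\end{multline}

To compute $\kappa$ on $\mfr$, we evaluate in $H_7(\pi\zeta^2)$ over the ring $R[\Gamma]/(\pi-1)^2$. Over this ring $\{1\},\dots,\{6\}$ are invertible, and $\{7\}=(\pi-1)w$ with $w=7/(\zeta^2-1)$. The images of $U_k,V_k$ differ from $u_k,v_k$ by multiples of $\pi-1$. In a quadratic expression, each such correction is multiplied by some $u_j$ or $v_j$, so it disappears in $B\otimes\Gamma$. By Lemma~\ref{lem_koszul}, we obtain
\[
\kappa(r_3)=we_3\otimes\pi,\qquad\kappa(U_kU_{k-1})=\kappa(V_{k-1}V_k)=0\qquad\text{in }B\otimes\Gamma.
\]

Apply Theorem~\ref{thm_obstruction} to \eqref{eq_hecke_cycle}. Project from $A_R=H_n(\zeta^2)$ to $H_7(\zeta^2)$ along the remaining standard basis elements, which is a map of $H_7(\zeta^2)$-bimodules, and then pass to $B$. The result is $w^2e_3\otimes(-1)=0$ in $B\otimes\kk^\times$. Since $w^2$ divides $49$ and $B$ is a free abelian group, $e_3\in2B$. But $e_3$ is idempotent, so it lies in $2^jB$ for every $j$ and is zero in $B$. This is a contradiction.
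\end{proof}

\end{document}
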